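\documentclass[onecolumn,aps,pra]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{\vert{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}\vert}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sy}{\mathcal{S}}

\begin{document}

\title{Exact teleportation of an $n$-qubit quantum state with a nearly optimal amount of classical communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $n$-qubit state with $m$ unknown coefficients can be teleported with $\lceil\log_2m\rceil$ Bell pairs and twice as many classical bits. We determine how far the number of bits can be lowered, with no error and no probability of failure, when the sender holds $k$ copies of the state. For all $m$ and $k$ the optimum is $\log_2[m(m+k-1)/k]+O(\log\log m)$, and it is reached with $O(\log^2m)$ Bell pairs. In particular, an arbitrary $n$-qubit state known to the sender can be prepared remotely, exactly and with certainty, by a message of $n+\log_2n+O(1)$ bits. This disproves Lo's conjecture that $2n$ bits are needed, in the exact fixed-length form that had remained open. Additional entanglement is necessary for this saving: with only $n$ Bell pairs, every exact scheme needs $2n-O(\log n)$ bits, even for a known state. Controlled and bidirectional versions are also discussed.
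\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Quantum teleportation (QT) transfers an unknown qubit perfectly at the price of one Bell pair and two classical bits \cite{bennett93}. Many communication tasks are built on it, among them controlled teleportation (CT) \cite{karlsson}, bidirectional state teleportation (BST) \cite{huelga} and remote state preparation (RSP) \cite{lo,pati,bennett01}, in which the sender Alice knows the state that the receiver Bob is to obtain. It is therefore natural to ask how prior information about the state lowers its price. Sisodia, Shukla, Thapliyal and Pathak \cite{sisodia} showed that an $n$-qubit state with $m$ unknown coefficients can be teleported with $\ell=\lceil\log m\rceil$ Bell pairs, whatever the value of $n$ (logarithms are to base 2). They interpreted this as a trade-off between knowledge and resources. Their scheme sends $2\ell$ bits and uses no information about the coefficients themselves. Can such information make an exact scheme cheaper? If so, how much of it is needed? Here we measure this information by the number $k$ of copies of the state in Alice's hands, and answer both questions.

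The extreme case of a completely known state has a long history. Lo \cite{lo} conjectured that RSP of an arbitrary state of dimension $d$ needs $2\log d$ bits, just as QT does. About $\log d$ bits suffice if a small error or failure probability is tolerated, or if only the expected length of the message is counted \cite{bennett01,bennett05,kundu}. For exact schemes with a message of fixed length, the evidence has favored the conjecture. Leung and Shor \cite{leung} proved it for schemes that are oblivious, i.e., that reveal nothing to Bob beyond one copy of the state. Hayashi, Hashimoto and Horibe \cite{hayashi} proved it without obliviousness for a qubit and one Bell pair, and left higher dimensions open. Cheaper exact schemes are known for restricted families of states \cite{lo,pati}. Most recently, Lalonde \cite{lalonde} prepared all $n$-qubit states with \emph{real} amplitudes using $n$ bits and exponentially many Bell pairs, most of which are returned. To our knowledge, no exact scheme for all complex states has improved on $2\log d$ bits.

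Teleportation from finitely many copies has been studied by Grosshans et al.\ \cite{grosshans}. They showed that if Bob makes no correction, the best success probability with one maximally entangled pair of dimension $d$ is $k/[d(d+k-1)]$. We will show that the reciprocal of this number is, up to a factor $O(\log^2d)$, the number of messages needed to succeed with certainty. Table \ref{tab} compares our results with the earlier ones.

The scheme is constructed in Section \ref{scheme}, where the case of a known state is also treated. Section \ref{cbt} carries it over to CT and BST. Section \ref{opt} proves the lower bounds, and Section \ref{con} concludes.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|}
\hline
What Alice holds & Source & Bell pairs & Bits sent & Error or failure\\
\hline
one copy & \cite{sisodia} & $\ell$ & $2\ell$ & none\\
description & \cite{bennett05} & $\ell$ & $\ell+\log\ell+O(\log\frac1\epsilon)$ & fails with probability $\epsilon$\\
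description & \cite{kundu} & $\ell$ & $\ell+O(\log\frac1\epsilon)$ & error $\epsilon$\\
description, real $\alpha_i$ & \cite{lalonde} & $\max(\ell,2^{\ell-1}-1)$ & $\ell$ & none\\
$k$ copies & \cite{grosshans} & $\ell$ & $1$ & succeeds with probability $\frac{k}{m(m+k-1)}$\\
\hline
$k$ copies & this work & $O(\ell^2)$ & $\log\frac{m(m+k-1)}{k}+O(\log\ell)$ & none\\
$m\ell$ copies, or description & this work & $O(\ell^2)$ & $\ell+\log\ell+O(1)$ & none\\
\hline
\end{tabular}
\caption{\label{tab}Resources for sending a state with $m=2^\ell$ coefficients $\alpha_i$. Bits are counted in the worst case. The scheme of \cite{lalonde} consumes only $\ell$ of its Bell pairs.}
\end{table}

\section{Teleportation of an $n$-qubit state with $m$ unknown coefficients from $k$ copies}\label{scheme}

The state to be sent is
\begin{equation}
\ket\psi=\sum_{i=1}^m\alpha_i\ket{x_i},\qquad m\ge2,
\end{equation}
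where the orthonormal $n$-qubit vectors $\ket{x_i}$ are public and the normalized complex coefficients $\alpha_i$ are arbitrary. In a \emph{scheme}, Alice and Bob share a finite-dimensional state that does not depend on $\psi$. Alice measures her share together with $\ket\psi^{\otimes k}$ and sends the outcome, one of $M$ possible messages, at a cost of $\lceil\log M\rceil$ bits. Bob then applies a channel that depends on the message. The scheme is \emph{exact} if, for every $\psi$, his output is $\ket\psi$ with probability one. We write $k=\infty$ when Alice has a description of $\psi$, on which her measurement may depend in any way.

We keep the first and last steps of Ref.\ \cite{sisodia}. Alice applies to each copy a unitary $U$ that moves the span of the $\ket{x_i}$ into $\ell=\lceil\log m\rceil$ qubits, leaving the other qubits in $\ket0$, and Bob applies $U^\dagger$ at the end. It thus suffices to send an arbitrary unit vector of $\C^d$, where $d=2^\ell<2m$.

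\begin{theorem}\label{main}
There is an absolute constant $c$ such that, for all integers $m\ge2$, $k\ge1$ and $t\ge1$, an exact scheme exists with at most $(t+3)\ell+c$ Bell pairs and
\begin{equation}\label{eq:main}
M\le c\,t\,d^{10/t}\left(d+\frac{t\,d^2}{k}\right).
\end{equation}
In particular, the choice $t=\ell$ uses $O(\ell^2)$ Bell pairs and gives
\begin{equation}\label{eq:bits}
\log M\le\log\frac{m(m+k-1)}{k}+2\log\ell+O(1).
\end{equation}
If $k\ge m\ell$, the same choice gives $\log M\le\log m+\log\ell+O(1)$.
\end{theorem}

The construction joins two objects, neither of which is an exact scheme. The first is a measurement that almost always succeeds. The second is an exact decomposition of the identity into a small number of terms, some of which are not positive. When they are placed on separate registers, the second fills the gap left by the first, and the first absorbs the negativity of the second. Below, $\|\cdot\|$ is the operator norm, and the constants implied by $O(\cdot)$ are absolute.

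\subsection{Outcomes that Bob can decode}

Let $\Sy_q$ be the symmetric subspace of $q\ge1$ copies of $\C^d$. Let $a_1,\dots,a_d:\Sy_q\to\Sy_{q-1}$ be the annihilation operators, defined by $a_j\ket\phi^{\otimes q}=\sqrt q\,\langle j\ket\phi\,\ket\phi^{\otimes(q-1)}$. Transposes and complex conjugates refer to the computational and occupation-number bases. Put
\begin{equation}
h=d+q-1,\qquad\theta=\frac{q}{dh},\qquad\text{so that}\quad d\le\frac1\theta\le d^2 .
\end{equation}
Then $\sum_ja_j^\dagger a_j=qI$ on $\Sy_q$ and $\sum_ja_ja_j^\dagger=hI$ on $\Sy_{q-1}$. For a linear map $A:\C^d\otimes\mathcal K\to\mathcal H$, write $A_\phi=A(\ket\phi\otimes\,\cdot\,)$ and define
\begin{equation}
\hat A=\frac1{\sqrt h}\sum_{j=1}^da_j^\dagger\otimes A_j:\ \Sy_{q-1}\otimes\mathcal K\to\Sy_q\otimes\mathcal H .
\end{equation}
This operator is linear in $A$, and it is an isometry whenever $A$ is. The definition of $a_j$ gives
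\begin{equation}\label{eq:key}
\big(\bra{\bar\psi}^{\otimes q}\otimes I\big)\hat A=\sqrt{q/h}\;\bra{\bar\psi}^{\otimes(q-1)}\otimes A_\psi .
\end{equation}
When $A$ is the identity on $\C^d$, the projector $\hat A\hat A^\dagger$ is the measurement operator of Ref.\ \cite{grosshans}.

Alice will divide her copies into batches of $q$. Batch $s$ is assigned a register $\mathcal H_s$ made of halves of Bell pairs, and we call $\Sy_q\otimes\mathcal H_s$ a \emph{block}. An operator $F\ge0$ on the product of all blocks is \emph{decodable} if, for some $s$ and some isometry $A:\C^d\otimes\mathcal K\to\mathcal H_s$, its range lies in $(\operatorname{ran}\hat A)\otimes(\text{the other blocks})$.

\begin{lemma}\label{decode}
If $M$ decodable operators $F_\mu$ sum to the identity, there is an exact scheme with $M$ messages that uses the Bell pairs of the registers $\mathcal H_s$.
\end{lemma}

\begin{proof}
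Alice measures $\{F_\mu^T\}$. Let $\ket\Psi$ be the state of all the batches and let $D=\prod_s\dim\mathcal H_s$. On outcome $\mu$, Bob's unnormalized state is $D^{-1}\bra{\bar\Psi}F_\mu\ket{\bar\Psi}$. By Eq.\ (\ref{eq:key}), it is supported on $A(\ket\psi\otimes\mathcal K)\otimes(\text{his other registers})$, where $A$ and $s$ depend only on $\mu$. He inverts $A$ on $\mathcal H_s$ and discards everything except $\C^d$, which is then in the state $\ket\psi$.
\end{proof}

\subsection{A measurement that almost always succeeds}

For a Haar-random unitary $u$ on $\C^d$, the projector $\hat u\hat u^\dagger$ has mean $\theta I$. We need to know that $O(1/\theta)$ samples already come close to this mean.

\begin{lemma}\label{random}
There is an absolute constant $c_0\ge1$ with the following property. For $1\le q\le d$, $0<\epsilon\le1/2$ and every integer $N\ge c_0/(\theta\epsilon^2)$, there are unitaries $u_1,\dots,u_N$ on $\C^d$ such that
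\begin{equation}\label{eq:random}
(1-\epsilon)I\le\frac1{N\theta}\sum_{i=1}^N\hat u_i\hat u_i^\dagger\le(1+\epsilon)I .
\end{equation}
\end{lemma}

This is a many-copy form of the randomizing maps of Refs.\ \cite{bennett05,aubrun}. The proof adapts the comparison with Wishart moments due to Haagerup and Thorbj{\o}rnsen \cite{ht} (see also \cite{buchholz}). It then passes from Gaussian to unitary matrices by polar decomposition, a standard device used for example in \cite{pisier}.

\begin{proof}
Let $G_1,\dots,G_N$ be independent $d\times d$ matrices with independent standard complex Gaussian entries, and set
\begin{equation}
X=\sum_i\big(h\hat G_i\hat G_i^\dagger-qI\big)=\sum_{i,j,l}a_j^\dagger a_l\otimes\big(G_i\ket j\bra lG_i^\dagger-\delta_{jl}I\big).
\end{equation}
Take $p=2d$ and expand $\E\Tr X^p$ by Wick's formula. A pairing joins the $G^\dagger$ of the $r$th factor to the $G$ of the $\pi(r)$th factor, for a permutation $\pi$ of $\{1,\dots,p\}$. The subtracted means cancel exactly those $\pi$ that have a fixed point. Write $\#\pi$ for the number of cycles of $\pi$, and let $\gamma=(1\,2\cdots p)$. Summing over $\pi$ without fixed points,
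\begin{equation}\label{eq:wick}
\E\Tr X^p=\sum_\pi N^{\#\pi}\,d^{\#(\gamma^{-1}\pi)}\Tr O_\pi,\qquad
O_\pi=\sum_{j_1,\dots,j_p}a_{j_1}^\dagger a_{j_{\pi(1)}}\cdots a_{j_p}^\dagger a_{j_{\pi(p)}} .
\end{equation}

Each index $j_r$ occurs in $O_\pi$ once in an $a^\dagger$ and once in an $a$. Give that index an auxiliary space $\C^d$. Replace its right-hand occurrence by the column $\sum_ja_j\otimes\ket j$ or $\sum_ja_j^\dagger\otimes\ket j$, as the case may be, and its left-hand occurrence by the adjoint of that column. This writes $O_\pi$ as a product of $2p$ operators. The two kinds of column have norms $\sqrt q$ and $\sqrt h$. Thus an index contributes a factor $q$ to the norm if its $a^\dagger$ stands to the left of its $a$, and a factor $h\ge q$ otherwise. The first case applies to the smallest element of every cycle of $\pi$, so
\begin{equation}
\|O_\pi\|\le q^{\#\pi}h^{p-\#\pi}.
\end{equation}

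Let $\nu=\lceil Nq/h\rceil=\lceil N\theta d\rceil\ge d$, and let $W=\sum_{i=1}^\nu\ket{g_i}\bra{g_i}$ with independent standard complex Gaussian vectors $g_i\in\C^d$. The same expansion gives $\E\Tr(W-\nu I)^p=\sum_\pi\nu^{\#\pi}d^{\#(\gamma^{-1}\pi)}$. Since $\dim\Sy_q=\binom{d+q-1}{q}\le2^p$, we obtain $\E\Tr X^p\le(2h)^p\,\E\Tr(W-\nu I)^p$. As $d^{1/p}\le2$, it follows that
\begin{equation}
\E\|X\|\le4h\,\big(\E\|W-\nu I\|^p\big)^{1/p}.
\end{equation}
The unit sphere of $\C^d$ has a $\frac14$-net of at most $9^p$ vectors $v$, and $\|W-\nu I\|\le2\max_v|\bra vW\ket v-\nu|$. Each $\bra vW\ket v$ is a sum of $\nu$ independent exponential variables of mean one. By Bernstein's inequality \cite{vershynin}, its deviation from $\nu$ has $L^p$ norm $O(\sqrt{\nu p}+p)=O(\sqrt{\nu d})$. The maximum over the net costs a factor of at most 9 in this norm. Hence $\E\|X\|=O(h\sqrt{\nu d})$. Using $Nq=hN\theta d$ and $\nu\le2N\theta d$, this becomes
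\begin{equation}\label{eq:gauss}
\frac{\E\|X\|}{Nq}=O\!\left(\frac1{\sqrt{N\theta}}\right).
\end{equation}

Now write $G_i=u_i|G_i|$, where $u_i$ is Haar distributed and independent of $|G_i|$. The law of $|G|$ is invariant under unitary conjugation, and $\E|G|^2=dI$. Therefore, for some number $\alpha$ and all matrices $Y$,
\begin{equation}
\E\,|G|Y|G|=\alpha d\,Y+(1-\alpha)(\Tr Y)I .
\end{equation}
Taking the trace of this linear map gives $\E(\Tr|G|)^2=d\,[\alpha(d^2-1)+1]$. From $\E\Tr|G|^2=d^2$, $\E\Tr|G|^4=2d^3$ and H\"older's inequality we get $\E\Tr|G|\ge\sqrt{d^3/2}$. Thus $\alpha\ge(d^2/2-1)/(d^2-1)\ge1/3$. Averaging over the $|G_i|$ alone yields
\begin{equation}
\E[X\,|\,u_1,\dots,u_N]=\alpha Nq\Big(\frac1{N\theta}\sum_i\hat u_i\hat u_i^\dagger-I\Big).
\end{equation}
By Jensen's inequality and Eq.\ (\ref{eq:gauss}), the expected norm of the bracket is $O(1/\sqrt{N\theta})$. This is at most $\epsilon$ if $c_0$ is large enough, so some choice of the $u_i$ satisfies Eq.\ (\ref{eq:random}).
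\end{proof}

\subsection{An exact decomposition with signs}

Lemma \ref{random} alone gives a scheme that fails with probability $O(\epsilon)$. To obtain an exact identity, we subtract two decodings that agree everywhere except on a small sector of Bob's register. Their difference acts on that sector only, and the lower bound in Eq.\ (\ref{eq:random}) lets us prescribe it freely.

\begin{lemma}\label{signed}
Let $1\le q\le d$. There are a register $\mathcal H_0$ of at most $3\ell+O(1)$ qubits, $O(1/\theta)$ isometries $A_\mu:\C^d\otimes\mathcal K_\mu\to\mathcal H_0$, and Hermitian operators $S_\mu$ on $\Sy_q\otimes\mathcal H_0$ supported on $\operatorname{ran}\hat A_\mu$, such that
\begin{equation}
\sum_\mu S_\mu=I,\qquad\sum_\mu\|S_\mu\|\le\Gamma:=63c_0d^5 .
\end{equation}
\end{lemma}

\begin{proof}
Let $N$ be the least integer such that $N\ge4c_0/\theta$ and $N+1$ is a power of two. Then $d\le N\le9c_0/\theta$. Take $u_1,\dots,u_N$ from Lemma \ref{random} with $\epsilon=1/2$, and define $K:\C^d\otimes\C^N\to\C^d$ by $K(\ket\phi\otimes\ket i)=N^{-1/2}u_i\ket\phi$. Then
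\begin{equation}
KK^\dagger=I,\qquad\hat K\hat K^\dagger=\frac1N\sum_i\hat u_i\hat u_i^\dagger\ge\frac\theta2I .
\end{equation}
So $\hat K$ has the right inverse $L=\hat K^\dagger(\hat K\hat K^\dagger)^{-1}$, and $\|L\|^2\le2/\theta$. For $x=1,\dots,N$ define
\begin{equation}
Z_x=I-\frac{N+1}{q}\,n_x,\qquad T_x=L\,(Z_x\otimes I)\,L^\dagger,
\end{equation}
where $n_x=a_x^\dagger a_x$ for $x\le d$ and $n_x=0$ for $x>d$. These operators satisfy $\hat KT_x\hat K^\dagger=Z_x\otimes I$ and $\sum_xZ_x=-I$. Also $\|Z_x\|\le N$ for $x\le d$, and $\|Z_x\|=1$ otherwise.

Let $\mathcal H_0=\C^{N+1}\otimes\C^d$. We call $\ket y\otimes\C^d$ the sector $y$, for $y=0,\dots,N$. The kernel of $K$ has dimension $(N-1)d$. For each $x\ge1$ we can therefore choose a map $V_x$ that sends $\ker K$ isometrically onto the sum of all sectors other than $0$ and $x$, and that vanishes on $(\ker K)^\perp$. The $4N$ maps
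\begin{equation}
A_{x,y}^\pm=\ket y\otimes K\pm V_x,\qquad x=1,\dots,N,\quad y\in\{0,x\},
\end{equation}
are isometries, because the two terms have orthogonal ranges and $K^\dagger K+V_x^\dagger V_x=I$. Averaging over the sign removes the cross terms:
\begin{equation}
\frac12\sum_\pm\hat A_{x,y}^\pm T_x\big(\hat A_{x,y}^\pm\big)^\dagger=Z_x\otimes\ket y\bra y\otimes I+\hat V_xT_x\hat V_x^\dagger .
\end{equation}
The last term does not depend on $y$, so it cancels on subtraction:
\begin{equation}\label{eq:move}
\frac12\sum_\pm\Big[\hat A_{x,x}^\pm T_x\big(\hat A_{x,x}^\pm\big)^\dagger-\hat A_{x,0}^\pm T_x\big(\hat A_{x,0}^\pm\big)^\dagger\Big]=Z_x\otimes\big(\ket x\bra x-\ket0\bra0\big)\otimes I .
\end{equation}

We also use the $d$ isometries $B_r:\C^d\otimes\C^d\to\mathcal H_0$ given by $B_r(\ket j\otimes\ket\phi)=e^{2\pi irj/d}\ket j\otimes\ket\phi$, where $r,j=1,\dots,d$. Summing over $r$ removes the terms that are off-diagonal in $j$:
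\begin{equation}\label{eq:base}
\frac{N+1}{d^2\theta}\sum_r\hat B_r\hat B_r^\dagger=\frac{N+1}{q}\sum_{x=1}^Nn_x\otimes\ket x\bra x\otimes I .
\end{equation}
Add Eq.\ (\ref{eq:base}) to the $N$ equations (\ref{eq:move}). On a sector $x\ge1$, the right-hand sides add up to $(N+1)n_x/q+Z_x=I$. On the sector $0$, they add up to $-\sum_xZ_x=I$. We take the $4N+d$ terms on the left-hand sides as the $S_\mu$. Their norms sum to at most
\begin{equation}
\frac{N+1}{d\theta}+\frac4\theta\sum_x\|Z_x\|\le\frac{(4d+5)N}{\theta}\le\frac{7dN}\theta\le63c_0d^5 .
\end{equation}
Finally, $\dim\mathcal H_0=(N+1)d=O(d^3)$.
\end{proof}

\subsection{The complete scheme}

\begin{proof}[Proof of Theorem \ref{main}]
If $k\le t$, ordinary teleportation with $M=d^2$ satisfies Eq.\ (\ref{eq:main}). Otherwise, let $q=\min\{d,\lfloor k/(t+1)\rfloor\}$ and form $t+1$ batches. Then
\begin{equation}\label{eq:theta}
\frac1\theta\le\frac{2d^2}{q}\le8\Big(d+\frac{td^2}{k}\Big).
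\end{equation}
Block 0 uses the register $\mathcal H_0$ of Lemma \ref{signed}. Blocks $1,\dots,t$ each use a register $\C^d$. The total is at most $(t+3)\ell+O(1)$ Bell pairs.

Apply Lemma \ref{random} with $\epsilon=\frac12(\Gamma+1)^{-1/t}$ and $N'=\lceil c_0/(\theta\epsilon^2)\rceil=O(d^{10/t}/\theta)$. With the resulting unitaries, set
\begin{equation}
E_i=\frac{\hat u_i\hat u_i^\dagger}{(1+\epsilon)N'\theta},\qquad Q=I-\sum_{i=1}^{N'}E_i,\qquad R=Q^{\otimes t},
\end{equation}
where $R$ acts on blocks $1,\dots,t$. Then $0\le Q\le2\epsilon I$, and so
\begin{equation}\label{eq:small}
0\le R\le\frac{I}{\Gamma+1}.
\end{equation}
The operator $R$ describes the failure of $t$ successive attempts, as in the column method of Ref.\ \cite{bennett01}. Here it is small in operator norm, which is what allows us to remove it.

On block 0, let $P_\mu=\hat A_\mu\hat A_\mu^\dagger$, $w_\mu=\|S_\mu\|/\Gamma$ and $Y=I-\sum_\mu w_\mu P_\mu$. We have $Y\ge0$, since the $P_\mu$ are projectors and $\sum_\mu w_\mu\le1$. Define two families of operators on the product of all blocks:
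\begin{align}
F_\mu&=S_\mu\otimes R+w_\mu P_\mu\otimes(I-R),\label{eq:F0}\\
F_{s,i}&=Y\otimes Q^{\otimes(s-1)}\otimes E_i\otimes I^{\otimes(t-s)},\qquad1\le s\le t,\quad1\le i\le N'.\label{eq:Fs}
\end{align}
Each $F_{s,i}$ is positive, and it is decodable on block $s$. Since $S_\mu\ge-\Gamma w_\mu P_\mu$, Eq.\ (\ref{eq:small}) gives
\begin{equation}
F_\mu\ge w_\mu P_\mu\otimes\big(I-(\Gamma+1)R\big)\ge0 .
\end{equation}
Both terms of $F_\mu$ are supported on $(\operatorname{ran}\hat A_\mu)\otimes(\text{the other blocks})$, so $F_\mu$ is decodable on block 0. The sum over the second family telescopes to $Y\otimes(I-R)$. Therefore
\begin{equation}
\sum_\mu F_\mu+\sum_{s,i}F_{s,i}=I\otimes R+(I-Y)\otimes(I-R)+Y\otimes(I-R)=I .
\end{equation}
Lemma \ref{decode} now gives an exact scheme with $M=O(1/\theta)+tN'$ messages. Together with Eq.\ (\ref{eq:theta}), this proves Eq.\ (\ref{eq:main}). The remaining claims follow from $d^{10/\ell}=2^{10}$ and $d<2m$.
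\end{proof}

In operational terms, the scheme has three steps.
\begin{enumerate}
\item Alice applies $U$ to her copies and arranges them in $t+1$ batches.
\item She measures the batches and her halves of the Bell pairs with the transposes of the operators (\ref{eq:F0}) and (\ref{eq:Fs}), and announces the outcome.
\item On hearing $(s,i)$, Bob applies $u_i^\dagger$ to register $s$. On hearing $\mu$, he inverts $A_\mu$ on register 0. He keeps the $\ell$ output qubits, appends $n-\ell$ qubits in $\ket0$ and applies $U^\dagger$.
\end{enumerate}

\subsection{Teleportation of a state whose coefficients are known to Alice}

If Alice knows the $\alpha_i$, she can prepare as many copies as she wishes. Taking $m=2^n$ and $k=td$ in Theorem \ref{main}, we obtain exact RSP of every $n$-qubit state with
\begin{equation}
\Big(1+\frac{10}t\Big)n+\log t+O(1)\ \text{ bits}\qquad\text{and}\qquad(t+3)n+O(1)\ \text{ Bell pairs}.
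\end{equation}
For $t=n$ the message has $n+\log n+O(1)$ bits. Hence Lo's conjecture is false for all sufficiently large $n$, even for exact schemes with a single message of fixed length. Moreover, any rate above one bit per qubit is attained with $O(n)$ Bell pairs. There is no conflict with Ref.\ \cite{leung}, because the message and the systems that Bob discards are allowed to depend on $\psi$.

\section{Controlled and bidirectional teleportation with fewer classical bits}\label{cbt}

The channel of our scheme consists of Bell pairs only, so the extensions described in Ref.\ \cite{sisodia} apply to it. For CT, each Bell pair is replaced by a GHZ state whose third qubit is held by a controller, Charlie. He measures his qubits in the basis $\{\ket+,\ket-\}$ and later discloses the outcomes. Bob applies a phase flip for each outcome $\ket-$ and then decodes. These operations restore the Bell pairs and commute with Alice's measurement. The output is therefore exact, and Alice's message still obeys Eq.\ (\ref{eq:bits}), while Charlie announces one bit per GHZ state. Since the scheme is not oblivious, we do not claim that Bob learns nothing before the disclosure.

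For BST, two independent instances are run in opposite directions, each with its own $m$ and $k$. Replacing the Bell pairs of both instances by GHZ states gives the controlled bidirectional version.

\section{Optimality of the resources used in the scheme}\label{opt}

We first show that Eq.\ (\ref{eq:bits}) is tight up to its last two terms. In this section we identify the span of the $\ket{x_i}$ with $\C^m$ and write $\Lambda_\mu$ for Bob's channel on message $\mu$. The bound on $M$ below is an instance of the no-signalling bound for channel simulation \cite{duan}, and the bound on Bell pairs is standard. We include both proofs for completeness.

\begin{theorem}\label{lower}
Whatever state is shared, an exact scheme has $M\ge m(m+k-1)/k$ for finite $k$, and $M\ge m$ for $k=\infty$. If the shared state consists of Bell pairs, there are at least $\ell$ of them.
\end{theorem}

\begin{proof}
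Let $\rho$ be the state of Bob's share and let $Z=\sum_\mu\Lambda_\mu(\rho)$, so that $\Tr Z=M$. Bob's unnormalized states for the different messages sum to $\rho$, so each is at most $\rho$. Hence $\ket\psi\bra\psi\le Z$ for all $\psi$, and $M\ge m$.

For finite $k$, we use the earlier notation with $d=m$ and $q=k$. The scheme implements a channel on $\Sy_k$ that maps $(\ket\psi\bra\psi)^{\otimes k}$ to $\ket\psi\bra\psi$. These inputs span all operators on $\Sy_k$ \cite{harrow}, so the channel is the partial trace over all copies but one. Its Choi operator is
\begin{equation}
\frac1k\sum_{j,l}a_j^\dagger a_l\otimes\ket j\bra l=\frac hk\,JJ^\dagger,\qquad J=\frac1{\sqrt h}\sum_ja_j^\dagger\otimes\ket j .
\end{equation}
Applying the preceding argument to half of a maximally entangled input gives $(h/k)JJ^\dagger\le I\otimes Z$. Since $J$ is an isometry,
\begin{equation}
\frac hk\,I\le J^\dagger(I\otimes Z)J=\frac1h\sum_{j,l}Z_{jl}\,a_ja_l^\dagger .
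\end{equation}
The normalized trace of $a_ja_l^\dagger$ on $\Sy_{k-1}$ is $\delta_{jl}h/m$. Thus $h/k\le M/m$, as claimed.

Finally, let $\mathcal P_\mu$ be the set of pure outputs of $\Lambda_\mu$. These sets must cover all states. If $V$ is a Stinespring isometry of $\Lambda_\mu$, every $\psi\in\mathcal P_\mu$ satisfies $V\ket v=\ket\psi\otimes\ket s$ for some unit vectors $v$ and $s$. Linearly independent outputs $\psi$ therefore come from linearly independent inputs $v$. If Bob's share had dimension less than $m$, each $\mathcal P_\mu$ would lie in a proper subspace, and finitely many such subspaces cannot cover $\C^m$.
\end{proof}

Our scheme uses more than this minimum number of Bell pairs. The next result shows that some increase is unavoidable. It answers the question of Ref.\ \cite{hayashi} to leading order.

\begin{theorem}\label{minimal}
Let $m=d=2^\ell$. An exact scheme whose shared state is exactly $\ell$ Bell pairs has $M\ge d^2/(5120\,\ell^4)$, even if $k=\infty$. It therefore sends at least $2\ell-4\log\ell-13$ bits.
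\end{theorem}

\begin{proof}
We first reduce to unitary decodings. Suppose that $\mathcal P_\mu$ has positive measure. It is then not contained in finitely many hyperplanes. So it contains a basis $\psi_1,\dots,\psi_d$ and a vector $\psi_0=\sum_i\beta_i\psi_i$ with every $\beta_i\ne0$. Write $V\ket{v_i}=\ket{\psi_i}\otimes\ket{s_i}$ as above. The vectors $v_1,\dots,v_d$ form a basis of Bob's share. Expanding $v_0$ in this basis shows that every $s_i$ is proportional to $s_0$, and hence that $\Lambda_\mu$ is unitary.

For almost every $\psi$, only messages with unitary decodings can thus occur. Denote these decodings by $u_\mu^\dagger$. Bob's share is maximally mixed, so for almost every $\psi$ there are probabilities $p_\mu(\psi)$ that satisfy the equation of Ref.\ \cite{hayashi},
\begin{equation}\label{eq:rsp}
\sum_\mu p_\mu(\psi)\,u_\mu\ket\psi\bra\psi u_\mu^\dagger=I/d .
\end{equation}

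We may assume that $M\le d^2/2$. Let $\ket\Omega=\sum_j\ket j\ket j$, and let $\Pi$ be the projector onto the span of the vectors $(u_\mu\otimes I)\ket\Omega$. Its rank is $r\le M$. Let $\Pi_1$ and $\Pi_2$ be its reductions to the two factors, and define
\begin{equation}
\Pi_0=\Pi-\frac{\Pi_1\otimes I}d-\frac{I\otimes\Pi_2}d+\frac r{d^2}I .
\end{equation}
This is the Hilbert--Schmidt projection of $\Pi$ onto the operators whose two partial traces vanish, so $\Tr\Pi_0^2\le r$. Also $\|\Pi_0\|\le2$, because each of the four terms, taken without its sign, lies between $0$ and $I$.

Let $z$ be a standard complex Gaussian vector in $\C^d$, and put
\begin{equation}
H_\mu=(u_\mu^\dagger\otimes I)\,\Pi_0\,(u_\mu\otimes I),\qquad f_\mu(z)=\bra{z\otimes\bar z}H_\mu\ket{z\otimes\bar z}.
\end{equation}
By Eq.\ (\ref{eq:rsp}) with $\psi=z/|z|$, the sum $\sum_\mu p_\mu f_\mu$ is proportional to $\Tr[\Pi_0(I\otimes\ket{\bar z}\bra{\bar z})]=0$. Hence $\min_\mu f_\mu(z)\le0$ almost surely.

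We now show that each $f_\mu$ is concentrated around a large positive mean. The vector $\ket y=\ket{z\otimes\bar z}-\ket\Omega$ has mean zero and covariance $I$, and
\begin{equation}
f_\mu=\bra\Omega H_\mu\ket\Omega+2\operatorname{Re}\bra\Omega H_\mu\ket y+\bra yH_\mu\ket y .
\end{equation}
The first term equals $d-r/d\ge d/2$. The second has mean zero and variance at most $4\|H_\mu\Omega\|^2\le16d$. In the Wick expansion of the third term, all contractions are partial or full traces of $H_\mu$, and these vanish. This term is therefore a Wick-ordered polynomial of degree two in $z$ and two in $\bar z$. It has mean zero, it is orthogonal to the second term, and its variance is at most $2!\,2!\Tr H_\mu^2\le4r$. Since $M\ge d$ by Theorem \ref{lower},
\begin{equation}
\E f_\mu\ge d/2,\qquad\operatorname{Var}f_\mu\le16d+4r\le20M .
\end{equation}
It follows that $\max_\mu|f_\mu-\E f_\mu|\ge d/2$ almost surely.

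Gaussian hypercontractivity \cite{janson} states that $\|g\|_{L^p}\le(p-1)^2\|g\|_{L^2}$ for $p\ge2$ and every polynomial $g$ of degree at most four in Gaussian variables. Take $p=2\ell$, so that $M^{1/p}\le2$. Then
\begin{equation}
\frac d2\le\Big(\sum_\mu\E|f_\mu-\E f_\mu|^p\Big)^{1/p}\le2\,(2\ell)^2\sqrt{20M},
\end{equation}
which is the stated bound.
\end{proof}

\section{Conclusion}\label{con}

We have determined the classical cost of exactly teleporting a state with $m$ unknown coefficients from $k$ copies. It is $\log[m(m+k-1)/k]$ bits, up to an additive term $O(\log\log m)$. This makes quantitative the trade-off between knowledge and resources noted in Ref.\ \cite{sisodia}. For $k=m^\beta$ and large $m$, the cost per compressed qubit is $2-\beta$ bits when $0\le\beta\le1$, and one bit when $\beta\ge1$. About $m$ copies of an unknown state are thus as useful, to leading order, as its full description. The limiting case of a known state disproves Lo's conjecture.

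The results also locate the scheme of Ref.\ \cite{sisodia} precisely. For $m=2^\ell$ and a single copy, neither of its resources can be reduced. With its $\ell$ Bell pairs, even complete knowledge of the state saves only $O(\log\ell)$ bits. With a sufficiently large constant multiple of $\ell$ Bell pairs, almost half of the bits can be saved.

Our results are theoretical and asymptotic. The constants have not been optimized, and the advantage over ordinary teleportation is established only for large $m$. The unitaries of Lemma \ref{random} are shown to exist, but we give no efficient circuits for them or for Alice's measurement. It remains open whether the term $O(\log\log m)$ can be replaced by a constant, and how few additional Bell pairs suffice to bring the rate below two bits per qubit.

\begin{thebibliography}{99}
\bibitem{bennett93} C. H. Bennett, G. Brassard, C. Cr\'epeau, R. Jozsa, A. Peres and W. K. Wootters, Phys. Rev. Lett. \textbf{70}, 1895 (1993).
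\bibitem{karlsson} A. Karlsson and M. Bourennane, Phys. Rev. A \textbf{58}, 4394 (1998).
\bibitem{huelga} S. F. Huelga, J. A. Vaccaro, A. Chefles and M. B. Plenio, Phys. Rev. A \textbf{63}, 042303 (2001).
\bibitem{lo} H.-K. Lo, Phys. Rev. A \textbf{62}, 012313 (2000).
\bibitem{pati} A. K. Pati, Phys. Rev. A \textbf{63}, 014302 (2000).
\bibitem{bennett01} C. H. Bennett, D. P. DiVincenzo, P. W. Shor, J. A. Smolin, B. M. Terhal and W. K. Wootters, Phys. Rev. Lett. \textbf{87}, 077902 (2001).
\bibitem{sisodia} M. Sisodia, A. Shukla, K. Thapliyal and A. Pathak, arXiv:1704.05294 (2017).
\bibitem{bennett05} C. H. Bennett, P. Hayden, D. W. Leung, P. W. Shor and A. Winter, IEEE Trans. Inf. Theory \textbf{51}, 56 (2005).
\bibitem{kundu} S. Kundu and O. Lalonde, \emph{Near-optimal entanglement-communication tradeoffs for remote state preparation}, arXiv:2602.09428 (2026).
\bibitem{leung} D. W. Leung and P. W. Shor, Phys. Rev. Lett. \textbf{90}, 127905 (2003).
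\bibitem{hayashi} A. Hayashi, T. Hashimoto and M. Horibe, Phys. Rev. A \textbf{67}, 052302 (2003).
\bibitem{lalonde} O. Lalonde, \emph{Quantum colorings of spheres}, arXiv:2606.10872 (2026).
\bibitem{grosshans} F. Grosshans, M. Horodecki, M. Murao, T. M{\l}ynik, M. T. Quintino, M. Studzi\'nski and S. Yoshida, \emph{Multicopy quantum state teleportation with application to storage and retrieval of quantum programs}, arXiv:2409.10393 (2024).
\bibitem{aubrun} G. Aubrun, Commun. Math. Phys. \textbf{288}, 1103 (2009).
\bibitem{ht} U. Haagerup and S. Thorbj{\o}rnsen, Doc. Math. \textbf{4}, 341 (1999).
\bibitem{buchholz} A. Buchholz, Math. Ann. \textbf{319}, 1 (2001).
\bibitem{pisier} G. Pisier, \emph{Quantum expanders and geometry of operator spaces II}, arXiv:1211.1055 (2012).
\bibitem{vershynin} R. Vershynin, \emph{High-Dimensional Probability} (Cambridge University Press, 2018), Chaps.\ 2 and 4.
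\bibitem{duan} R. Duan and A. Winter, IEEE Trans. Inf. Theory \textbf{62}, 891 (2016).
\bibitem{harrow} A. W. Harrow, \emph{The church of the symmetric subspace}, arXiv:1308.6595 (2013).
\bibitem{janson} S. Janson, \emph{Gaussian Hilbert Spaces} (Cambridge University Press, 1997), Chap.\ 5.
\end{thebibliography}

\end{document}
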